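\documentclass[letterpaper,12pt]{article}
\usepackage{amsthm,amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}

\title{The structure of fork-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{fork} is the tree obtained from the claw by subdividing one edge. Structure theorems are known for claw-free graphs, and for graphs that exclude the fork together with certain other graphs. We give one for all fork-free graphs, with claw-free graphs as a basic class. A prime graph is fork-free if and only if it is claw-free or arises from the complement of a diamond-free graph by an operation that we call \emph{leaf thickening}. When a claw is present there is a unique optimal way to reverse this operation, and we find it in matrix multiplication time. As a consequence, fork-free graphs can be recognized in randomized $\tilde O(n^\omega)$ time, and their maximum-weight stable set problem can be solved in $O(n^\omega)$ time.
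\end{abstract}

\section{Claw-free and fork-free graphs}

Chudnovsky and Seymour's description of claw-free graphs \cite{cs5} provides a general way to carry a theorem from line graphs to all claw-free graphs: prove it for a few basic classes, then follow it through compositions and thickenings. Chudnovsky and King \cite{ck} showed that the last step can be reversed canonically and efficiently. In particular, a connected claw-free graph with a stable set of size three has a unique optimal antithickening.

Once a statement is known for claw-free graphs, the usual next target is the class of \emph{fork-free} (or \emph{chair-free}) graphs. A number of results have reached this class, including the following.
\begin{enumerate}
\item A maximum stable set \cite{alekseev}, and even a maximum-weight stable set \cite{lm}, can be found in polynomial time.
\item Well-covered fork-free graphs can be recognized in polynomial time \cite{mp}.
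\item Reconfiguration of stable sets by token sliding is decidable in polynomial time \cite{bbm}.
\item Every fork-free graph is perfectly divisible \cite{liu}; see also \cite{xz}.
\end{enumerate}
These results were obtained without a structure theorem. The closest substitute is due to Lozin and Milani\v{c} \cite{lm} (see also \cite{djmv}): if we delete a vertex and its neighbours from a prime fork-free graph, then every prime induced subgraph of what remains is claw-free. This does not tell us how to construct the graph itself. Full descriptions are known when something more is excluded. Alekseev \cite{alekseev} described the bipartite fork-free graphs. Chudnovsky, Cook and Seymour \cite{ccs} treated graphs containing neither the fork nor its complement. Chudnovsky, Huang, Karthick and Kaufmann \cite{chkk} treated graphs containing neither the fork nor $C_4$, using the claw-free ones as a basic class.

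In this paper we exclude the fork alone. We show that the fork-free graphs are precisely those built as follows.
\begin{enumerate}
\item[i)] Take a claw-free graph, or take the complement of a diamond-free graph and expand some of its \emph{leaves} (special stable sets of size two or three) into claw-free graphs.
\item[ii)] Substitute such graphs into one another, using only complete graphs at the ends of induced four-vertex paths.
\end{enumerate}

Here is the main result; the definitions are in Sections \ref{sec:defs} and \ref{sec:thick}. Throughout, $n$ is the number of vertices, $\omega>2$ is a constant such that two $n\times n$ matrices can be multiplied in $O(n^\omega)$ arithmetic operations, and $\tilde O$ hides powers of $\log n$.

\begin{theorem}\label{thm:main}
A prime graph is fork-free if and only if it is claw-free or a leaf thickening of an antidiamond-free graph. A prime fork-free graph that contains a claw has a unique optimal antithickening, which can be computed in $O(n^\omega)$ time.
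\end{theorem}

\begin{corollary}\label{cor:all}
A graph is fork-free if and only if it can be constructed by safe substitutions, starting from claw-free graphs and leaf thickenings of antidiamond-free graphs.
\end{corollary}

The proof does not use the structure theorem for claw-free graphs, which can be applied afterwards to the claw-free pieces. Its first half is a statement that needs no new definitions and may be the easiest to apply: a single claw controls every large stable set.

\begin{theorem}\label{thm:dense}
Let $G$ be a prime fork-free graph containing a claw, and let $S$ be a maximal stable set with $|S|\geq 4$. Then every vertex outside $S$ has at most one non-neighbour in $S$. In particular, $G$ has $O(n^3)$ maximal stable sets.
\end{theorem}

We give two algorithmic applications. Arithmetic on weights is charged at unit cost.

\begin{theorem}\label{thm:alg}
There is a randomized $\tilde O(n^\omega)$-time algorithm that decides, with high probability, whether a graph is fork-free. There is a deterministic $O(n^\omega)$-time algorithm that finds a maximum-weight stable set in a fork-free graph.
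\end{theorem}

We know of no earlier subcubic algorithm for either problem. For stable sets, the reduction in \cite{lm} loses a factor of $n$, and gives $O(n^3\log n)$ when combined with the claw-free algorithm of Nobili and Sassano \cite{ns}. Improving the exponent in either part of Theorem \ref{thm:alg} would give the same improvement for triangle detection (Section \ref{sec:conclusion}).

The rest of this section contains definitions. In Section \ref{sec:stable} we prove Theorem \ref{thm:dense}. In Section \ref{sec:thick} we define leaf thickenings, prove the structure theorem together with uniqueness, and give the algorithms.

\subsection{Triads, links and homogeneous sets}\label{sec:defs}

Graphs are finite, simple and nonempty, and $G|X$ is the subgraph of $G$ induced on $X$. A graph \emph{contains} $H$ if it has an induced subgraph isomorphic to $H$, and is \emph{$H$-free} otherwise. The \emph{claw} is $K_{1,3}$. The \emph{antidiamond} has four vertices and one edge; its complement is the \emph{diamond}.

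Disjoint vertex sets are \emph{complete} (resp.\ \emph{anticomplete}) to each other if all (resp.\ none) of the possible edges between them are present. A vertex $v\notin X$ is \emph{mixed} on $X$ if it is neither complete nor anticomplete to $X$. A set $X$ is \emph{anticonnected} if the complement of $G|X$ is connected. It is \emph{homogeneous} if $2\leq |X|<|V(G)|$ and no vertex is mixed on it. A graph with no homogeneous set is \emph{prime}.

To \emph{substitute} $G_2$ for a vertex $v$ of $G_1$, we replace $v$ with a copy of $G_2$ and join every vertex of the copy to every neighbour of $v$. The substitution is \emph{safe} if $G_2$ is a complete graph or $v$ is not an end of an induced four-vertex path of $G_1$.

A \emph{triad} is a stable set of size three, and a \emph{centre} of a triad is a vertex complete to it. Two triads are \emph{linked} if they have the form $\{u,p,q\}$ and $\{v,p,q\}$ where $uv$ is an edge. We then call $uv$ a \emph{link}. A fork consists of two linked triads and a vertex that is a centre of just one of them. This gives the following fact, which we use constantly and usually without reference. A form of it appears in the study of token sliding \cite{bbm}.

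\begin{observation}\label{obs:linked}
A graph is fork-free if and only if any two linked triads have the same centres.
\end{observation}

The two basic classes are the two trivial ways to satisfy this condition. A graph is claw-free when there are no centres, and antidiamond-free when there are no links. The second class has a standard explicit description. Take a system of points and lines in which two points lie on at most one line and no three lines form a triangle, and join two points when they are not collinear. This class includes all graphs with no triad, which are already basic in \cite{cs5}.

\section{Two types of maximal stable sets}\label{sec:stable}

Let $S$ be a maximal stable set in a fork-free graph $G$. We say that $S$ is \emph{sparse} if every vertex has at most two neighbours in $S$, and \emph{dense} if every vertex outside $S$ has at most one non-neighbour in $S$. We will show that if $G$ is prime and $|S|\geq4$, there are no other possibilities.

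The \emph{trace} $S_v$ of a vertex $v$ is $\{v\}$ if $v\in S$, and the set of neighbours of $v$ in $S$ otherwise. Traces are nonempty because $S$ is maximal. A trace is \emph{large} if it has at least three elements. Two sets \emph{overlap} if they intersect and neither contains the other.

\begin{lemma}\label{lem:trace}
Let $x$ and $y$ be distinct vertices.
\begin{enumerate}
\item[(a)] If $|S_x\setminus S_y|\geq 2$, then either $x,y$ are adjacent and $S_y\subseteq S_x$, or $x,y$ are nonadjacent and $S_x\cap S_y=\emptyset$.
\item[(b)] If $S_x$ and $S_y$ overlap, then $|S_x\setminus S_y|=|S_y\setminus S_x|=1$.
\item[(c)] Suppose $S_x\cap S_y=\emptyset$. If $|S_x|\geq 2$, or if $S_x$ lies in a large trace disjoint from $S_y$, then $x,y$ are nonadjacent.
\end{enumerate}
\end{lemma}

\begin{proof}
Statement (a) is clear if $y\in S$. Otherwise take distinct $p,q\in S_x\setminus S_y$. For each $s\in S_y$ the triads $\{y,p,q\}$ and $\{s,p,q\}$ are linked, so $x$ is adjacent to $y$ if and only if it is adjacent to $s$. This proves (a), which implies (b) and the first case of (c).

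For the remaining case let $S_x=\{p\}\subseteq S_z$, where $S_z$ is large and disjoint from $S_y$. By (a), $z$ is adjacent to $x$ and not to $y$. Take distinct $q,r\in S_z\setminus\{p\}$. If $xy$ were an edge, then $z$ would be a centre of just one of the linked triads $\{x,q,r\}$ and $\{y,q,r\}$.
\end{proof}

The next lemma lets us extend suitable subsets of $S$ to homogeneous sets.

\begin{lemma}\label{lem:module}
Let $U$ be a proper subset of $S$ with $|U|\geq 2$ that overlaps no trace. Suppose that for every $p\in U$ and every trace $Y$ disjoint from $U$, some large trace contains $p$ and is disjoint from $Y$. Then $G$ is not prime.
\end{lemma}

\begin{proof}
The sets
\[
P=\{v: S_v\subseteq U\},\qquad Q=\{v:S_v\supsetneq U\},\qquad R=\{v:S_v\cap U=\emptyset\}
\]
partition $V(G)$. By Lemma \ref{lem:trace}(c), $P$ is anticomplete to $R$. Choose $M$ maximal such that $U\subseteq M\subseteq P$, $M$ is anticonnected, and $M$ is complete to $Q$. This is possible since $U$ has these properties. As $S\setminus U\subseteq R$, we have $M\neq V(G)$.

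Suppose $v$ is mixed on $M$. Then $v\in P$. Since $M$ is anticonnected, there are nonadjacent $p,q\in M$ with $v$ adjacent to $p$ and not to $q$. Given $z\in Q$, take $u\in S_z\setminus U$. Then $u\in R$, so $\{p,q,u\}$ and $\{v,q,u\}$ are linked triads. As $z$ is a centre of the first, it is adjacent to $v$. Thus $v$ is complete to $Q$, and $M\cup\{v\}$ contradicts the choice of $M$. Hence $M$ is homogeneous.
\end{proof}

\begin{proposition}\label{prop:two}
In a prime fork-free graph, every maximal stable set $S$ with $|S|\geq 4$ is sparse or dense.
\end{proposition}

\begin{proof}
Assume $S$ is not sparse, so some trace is large. If $S$ is the only large trace, then by Lemma \ref{lem:trace}(a) the vertices with trace $S$ are complete to the others, and the others form a homogeneous set. So there is a large trace $X\neq S$. Let $k=|X|$, and let $\cF$ be the set of traces of size $k$ that intersect $X$.

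By Lemma \ref{lem:trace}(b), each member of $\cF$ contains at least $k-1$ elements of $X$. Since $k\geq 3$, any two distinct members intersect, and therefore share exactly $k-1$ elements. A trace that overlaps some $X'\in\cF$ has size $k$ and contains $k-1$ elements of $X'$, so it intersects $X$ and belongs to $\cF$.

Let $U_0$ be the intersection of the members of $\cF$, and let $U_1$ be their union. Consider a trace $Y\notin\cF$ with $|Y|\geq 2$ that intersects some $X'\in\cF$. One of $Y,X'$ contains the other, so $|Y\cap X'|\geq 2$. Hence $Y$ intersects every member of $\cF$, and is comparable with each of them by inclusion. Comparing $|Y|$ with $k$, we obtain the following.

\begin{quote}
$(*)$ Every trace with at least two elements belongs to $\cF$, is disjoint from $U_1$, contains $U_1$, or is contained in $U_0$.
\end{quote}

In particular no trace overlaps $U_0$ or $U_1$. Each element of $U_1$ lies in a large trace contained in $U_1$, so Lemma \ref{lem:module} gives $U_1=S$. Now suppose $|U_0|\geq 2$. By $(*)$, any trace disjoint from $U_0$ is a singleton $\{r\}$, and some member of $\cF$ avoids $r$ and contains $U_0$. So Lemma \ref{lem:module} applies to $U_0$, a contradiction. Thus $|U_0|\leq 1$, and by $(*)$ every trace is a singleton, a member of $\cF$, or $S$.

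We claim that $|S|=k+1$. Take $X'\in\cF\setminus\{X\}$ and let $D=X\cup X'$, so $|D|=k+1$. Since $|X\cap X'|\geq 2>|U_0|$, some $X''\in\cF$ misses an element of $X\cap X'$. It must contain all other elements of $X$ and of $X'$, so $X''\subseteq D$. A member of $\cF$ not contained in $D$ would have exactly $k-1$ elements in $D$, all of them in $X\cap X'\cap X''$. But this intersection has size $k-2$. Hence $S=U_1=D$, as claimed.

It remains to show that no vertex outside $S$ has a singleton trace. For $s\in S$ let $C_s=\{v:S_v=\{s\}\}$. By Lemma \ref{lem:trace}(a), no vertex with a large trace is mixed on $C_s$. Given distinct $r,s\in S$, we may assume by symmetry that $r\notin U_0$. Then $S\setminus\{r\}\in\cF$, so $C_s$ is anticomplete to $C_r$ by Lemma \ref{lem:trace}(c). Thus no vertex is mixed on any $C_s$. Since $G$ is prime, $C_s=\{s\}$ for all $s$, and $S$ is dense.
\end{proof}

We finish the section by showing that a claw rules out the sparse case.

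\begin{proof}[Proof of Theorem \ref{thm:dense}]
Suppose $S$ is not dense. By Proposition \ref{prop:two} it is sparse.

We first show that every triad with a centre is a maximal stable set. Otherwise such a triad lies in a maximal stable set $S'$ with $|S'|\geq 4$. Then $S'$ is not sparse, so it is dense and distinct from $S$. A vertex of $S\setminus S'$ is anticomplete to $S\cap S'$, so $|S\cap S'|\leq 1$. Take three vertices of $S\setminus S'$. Each has at most one non-neighbour in $S'$, so some vertex of $S'$ is adjacent to all three. This is impossible because $S$ is sparse.

Among the triads that have a centre, choose $T$ maximizing $|T\cap S|$. Each $s\in S\setminus T$ has a neighbour $t\in T\setminus S$. If $t$ were its only neighbour in $T$, then replacing $t$ with $s$ would give a linked triad, with the same centres and more vertices in $S$. So $s$ has at least two neighbours in $T\setminus S$. Counting edges between $S\setminus T$ and $T\setminus S$ gives $2|S\setminus T|\leq 2|T\setminus S|$. Hence $|S|\leq 3$, a contradiction.

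It follows that two distinct maximal stable sets of size at least four share at most one vertex. There are therefore at most $\binom n2$ of them, and there are only $O(n^3)$ smaller sets.
\end{proof}

\section{Leaf thickenings and optimal antithickenings}\label{sec:thick}

Theorem \ref{thm:dense} leaves room for antidiamonds only among the maximal stable sets of size three. We now define the operation that accounts for them. An antidiamond-free graph $K$ has two kinds of \emph{leaves}.
\begin{itemize}
\item A \emph{leaf triad} is a triad with at least two vertices that lie in no other triad.
\item A \emph{leaf pair} is an ordered pair $(a,b)$ of distinct vertices such that $a$ lies in no triad and $a$ is the only non-neighbour of $b$. (So $b$ also lies in no triad.)
\end{itemize}
The first name is borrowed from the leaf triangles of prismatic graphs \cite{cs2}. A vertex of a leaf is \emph{private} if it lies in no triad except possibly the leaf itself. Each leaf has at most one vertex that is not private.

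Let $\cL$ be a set of leaves of $K$ in which the leaf pairs are pairwise disjoint. Note that a private vertex of a member of $\cL$ belongs to no other member. A graph $G$ is a \emph{leaf thickening} of $K$ (at $\cL$) if $V(G)$ has a partition into nonempty sets $I(v)$, $v\in V(K)$, with the following properties. We write $I(L)$ for the union of the sets $I(v)$ with $v\in L$.
\begin{enumerate}
\item[(T1)] For distinct $u,v$, the set $I(u)$ is complete to $I(v)$ if and only if $uv\in E(K)$. If $uv\notin E(K)$ and no member of $\cL$ contains both $u$ and $v$, then $I(u)$ is anticomplete to $I(v)$.
\item[(T2)] $|I(v)|=1$ unless $v$ is a private vertex of a member of $\cL$.
\item[(T3)] Each $I(v)$ is a clique, except that for a leaf pair $(a,b)\in\cL$ we require of $I(b)$ only that it contain no triad.
\item[(T4)] $G|I(L)$ is claw-free for every $L\in\cL$.
\end{enumerate}
In this case we call $K$, together with the partition, an \emph{antithickening} of $G$. It is \emph{optimal} if $|V(K)|$ is as large as possible. This is modelled on the definition in \cite{ck}, where the sets being contracted are homogeneous pairs of cliques.

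The definition allows nothing that creates a fork.

\begin{proposition}\label{prop:converse}
Let $G$ be a leaf thickening of an antidiamond-free graph $K$. Then $G$ is fork-free, and the two ends of any link of $G$ lie in the same set of the partition.
\end{proposition}

\begin{proof}
Define $\pi:V(G)\to V(K)$ by $x\in I(\pi(x))$. Nonadjacent vertices have equal or nonadjacent images. So by (T3), each triad $T$ of $G$ is of one of two kinds. Either $\pi(T)$ is a triad of $K$, or $T$ has one vertex in $I(a)$ and two in $I(b)$ for a leaf pair $(a,b)\in\cL$.

Let $T=\{u,p,q\}$ and $T'=\{v,p,q\}$ be linked triads. We claim that $T\cup T'\subseteq I(L)$ for some $L\in\cL$, and that $\pi(u)=\pi(v)$ is a private vertex of $L$.

If $\pi(p)$ lies in no triad of $K$, then both triads are of the second kind, for the same leaf pair $(a,b)$. Each has exactly one vertex in $I(a)$, and the claim follows. Otherwise both are of the first kind. Suppose $\pi(u)\neq\pi(v)$. As $K$ is antidiamond-free, $\pi(T\cup T')$ is a stable set of size four. Thus each of $\pi(u),\pi(v)$ lies in several triads, and no leaf contains both. By (T1), $u$ and $v$ are nonadjacent, a contradiction. So $\pi(u)=\pi(v)$. By (T2) this is a private vertex of a member of $\cL$, which can only be $\pi(T)$. This proves the claim.

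By (T4), any centre of $T$ lies outside $I(L)$. By (T1) it is not mixed on $I(\pi(u))$, so it is a centre of $T'$. Observation \ref{obs:linked} completes the proof.
\end{proof}

\subsection{Cells and clusters}\label{sec:cells}

Proposition \ref{prop:converse} tells us which sets must be contracted. A \emph{cell} of $G$ is the vertex set of a component of the graph on $V(G)$ whose edges are the links. We call a vertex set \emph{nontrivial} if it has at least two elements. We will prove that it is enough to contract the cells.

In this subsection and the next, $G$ is a prime fork-free graph containing a claw. We use Theorem \ref{thm:dense} only through the following consequence.

\begin{corollary}\label{cor:maximal}
A triad of $G$ that is linked to another triad is a maximal stable set.
\end{corollary}

\begin{proof}
Suppose $\{u,p,q\}$ is linked to $\{v,p,q\}$ and lies in a maximal stable set $S$ with $|S|\geq4$. Then $v\notin S$, and $v$ has two non-neighbours in $S$, contrary to Theorem \ref{thm:dense}.
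\end{proof}

Let $\Gamma$ be the graph whose vertices are the triads of $G$, in which two triads are adjacent if they are linked. Each edge of $\Gamma$ determines a link of $G$. A \emph{cluster} is a component of $\Gamma$ with at least one edge. The algorithm will explore only a small piece of each cluster, so we begin in slightly greater generality.

Let $\cT$ be a connected subgraph of $\Gamma$ with at least one edge, and let $W(\cT)$ be the union of its triads. The links determined by the edges of $\cT$ form a graph on $W(\cT)$, and we call the vertex sets of its components the \emph{parts} of $\cT$. Moving along an edge of $\cT$ exchanges two vertices of the same part. So a part meets all triads of $\cT$ in the same positive number of vertices, which we call its \emph{multiplicity}. The multiplicities sum to three.

We say that $\cT$ is \emph{closed} if, whenever a vertex $u$ of $G$ has exactly one neighbour $t$ in a triad of $\cT$, the vertices $u$ and $t$ lie in the same part. Every cluster is closed.

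\begin{lemma}\label{lem:closed}
Suppose $\cT$ is closed.
\begin{enumerate}
\item[(a)] No vertex of $W(\cT)$ is a centre of a triad of $\cT$.
\item[(b)] A vertex outside $W(\cT)$ has at least two neighbours in every triad of $\cT$, and is mixed on no part.
\item[(c)] Every part of multiplicity one is a clique.
\end{enumerate}
\end{lemma}

\begin{proof}
All triads of $\cT$ have the same centres, and no triad contains one of its own centres. This proves (a).

Let $x\notin W(\cT)$. It has a neighbour in each triad of $\cT$ by Corollary \ref{cor:maximal}, and at least two since $\cT$ is closed. If $x$ is mixed on a part, then it is mixed on the link determined by some edge $TT'$ of $\cT$. It then has two neighbours in one of $T,T'$ and three in the other, contrary to Observation \ref{obs:linked}. This proves (b).

Let $A$ be a part of multiplicity one, and suppose $u\in A$ has a non-neighbour in $A\setminus\{u\}$. Call a triad of $\cT$ \emph{bad} if its vertex in $A$ is distinct from $u$ and nonadjacent to $u$. Some triad is bad, and a triad containing $u$ is not. So $\cT$ has an edge $TT'$ with $T$ bad and $T'$ not bad. These triads differ in their vertex in $A$, say $T=\{a,p,q\}$ and $T'=\{a',p,q\}$ with $a,a'\in A$.

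By Corollary \ref{cor:maximal}, $u$ is adjacent to $p$ or $q$. Since $\cT$ is closed and $p,q\notin A$, it is adjacent to both. Hence $u\neq a'$, and since $T'$ is not bad, $u$ is a centre of $T'$. This contradicts (a).
\end{proof}

The key point is that different clusters can hardly intersect.

\begin{lemma}\label{lem:private}
If $A$ is a nontrivial part of a cluster $\cC$, then every triad intersecting $A$ belongs to $\cC$.
\end{lemma}

\begin{proof}
By Corollary \ref{cor:maximal}, a triad that shares exactly two vertices with a triad of a cluster is linked to it, and so belongs to that cluster. We use this to prove the following statement, for an arbitrary part $A$ of an arbitrary cluster $\cC$.

\begin{quote}
$(\dagger)$ If $a\in A$ and $\{a,p,q\}$ is a triad not in $\cC$, then $\{a',p,q\}$ is a triad not in $\cC$ for every $a'\in A$.
\end{quote}

By induction along the links connecting $A$, we may assume that $\cC$ contains linked triads $\{a,b,c\}$ and $\{a',b,c\}$. Since $\{a,p,q\}\notin\cC$, we have $p,q\notin\{b,c\}$. If $p$ and $b$ were nonadjacent, then $\{a,b,p\}$ would belong to $\cC$, and hence so would $\{a,p,q\}$. By symmetry, $\{p,q\}$ is complete to $\{b,c\}$. In particular $a'\notin\{p,q\}$. Neither $p$ nor $q$ is a centre of $\{a,b,c\}$, so neither is adjacent to $a'$. Thus $\{a',p,q\}$ is a triad. It is linked to $\{a,p,q\}$, so it is not in $\cC$. This proves $(\dagger)$.

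Now let $A$ be nontrivial, and suppose there is a triad $\{a,p,q\}\notin\cC$ with $a\in A$. Since $G|A$ is connected, $(\dagger)$ shows that the triads $\{a',p,q\}$ with $a'\in A$ lie in one cluster $\cC'\neq\cC$, and that $A$ lies in a part of $\cC'$. Every triad of $\cC$ has a vertex in $A$. Applying $(\dagger)$ to $\cC'$, we see that its other two vertices are outside $A$ and anticomplete to $A$. So $W(\cC)\setminus A$ is nonempty and anticomplete to $A$. By Lemma \ref{lem:closed}(b), $A$ is homogeneous, a contradiction.
\end{proof}

\begin{proposition}\label{prop:cluster}
The parts of every cluster are cells, and every nontrivial cell is a part of exactly one cluster. If $\cC$ is a cluster and $W=W(\cC)$, then $G|W$ is claw-free and one of the following holds.
\begin{enumerate}
\item $\cC$ has three parts. They are cliques, and at least two are nontrivial.
\item $\cC$ has two parts $A$ and $B$, both nontrivial. The set $A$ is a clique, $B$ contains no triad, and $B$ is complete to $V(G)\setminus W$.
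\end{enumerate}
\end{proposition}

\begin{proof}
The ends of a link lie in a nontrivial part of some cluster, and by Lemma \ref{lem:private} no triad of another cluster contains either end. The first sentence follows.

The cluster $\cC$ has a nontrivial part $A$. Suppose it has no other. Each vertex of $W\setminus A$ then lies in every triad of $\cC$, and so is anticomplete to $A$. By Lemma \ref{lem:closed}(b) no vertex is mixed on $A$, so $A=V(G)$. Then every triad belongs to $\cC$ by Lemma \ref{lem:private}, and $G$ is claw-free by Lemma \ref{lem:closed}(a), a contradiction.

So at least two of the at most three parts are nontrivial. Every triad inside $W$ therefore intersects a nontrivial part, and belongs to $\cC$. By Lemma \ref{lem:closed}(a), $G|W$ is claw-free.

If there are three parts, they are cliques by Lemma \ref{lem:closed}(c). Otherwise name the parts $A$ and $B$ so that their multiplicities are one and two respectively. Then $A$ is a clique. The set $B$ contains no triad, since every triad of $\cC$ intersects $A$. By Lemma \ref{lem:closed}(b), a vertex outside $W$ has a neighbour in $B$, and is therefore complete to $B$.
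\end{proof}

\subsection{Existence and uniqueness}\label{sec:unique}

\begin{theorem}\label{thm:unique}
Let $G$ be a prime fork-free graph containing a claw. Let $K$ be the graph whose vertices are the cells of $G$, two cells being adjacent when they are complete to each other. Then $K$ is antidiamond-free and is the unique optimal antithickening of $G$.
\end{theorem}

\begin{proof}
Suppose two distinct cells are not parts of a common cluster. By Proposition \ref{prop:cluster} and Lemma \ref{lem:closed}(b), no vertex of either is mixed on the other. So they are complete or anticomplete to each other.

Let $A$ be a nontrivial part of a cluster $\cC$, and let $\{A,B,C\}$ be a triad of $K$. We claim that $B$ and $C$ are parts of $\cC$. Suppose $C$ is not, so $C$ is anticomplete to $A$. Choose nonadjacent $b\in B$ and $c\in C$. The vertex $b$ has a non-neighbour $a\in A$, since either $b$ lies in a triad of $\cC$ or $B$ is anticomplete to $A$. Then $\{a,b,c\}$ is a triad of $G$ outside $\cC$, contrary to Lemma \ref{lem:private}. This proves the claim.

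The parts of a cluster are pairwise nonadjacent in $K$, since one triad intersects them all. By the claim and Proposition \ref{prop:cluster}, they form a leaf triad or a leaf pair of $K$ in which every nontrivial cell is private. Let $\cL$ be the set of these leaves. Its leaf pairs are disjoint, because they consist of nontrivial cells.

Suppose $K$ has two linked triads. They share two vertices, so neither is a leaf triad. By the claim, all four cells involved are singletons. This gives a link of $G$ joining different cells, which is impossible. So $K$ is antidiamond-free. We have verified (T1) and (T2), and Proposition \ref{prop:cluster} gives (T3) and (T4). Hence $K$ is an antithickening of $G$.

In any antithickening $K'$ of $G$, each set of the partition is a union of cells, by Proposition \ref{prop:converse}. So $|V(K')|\leq|V(K)|$. If equality holds then the partitions coincide, and (T1) gives $K'=K$.
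\end{proof}

Both kinds of leaves occur. For a leaf triad, take a path $v_1v_2v_3v_4$ and an isolated vertex $c$. Add nonadjacent vertices $y$ and $z$, with $y$ adjacent to $v_3,v_4,c$ and $z$ adjacent to all five original vertices. The cells $\{v_1,v_2\}$, $\{v_3,v_4\}$, $\{c\}$ form a leaf triad. For a leaf pair, take a five-cycle $B$ and a disjoint edge $a_1a_2$, and join $a_2$ to two consecutive vertices of $B$. Add nonadjacent $y$ and $z$, with $y$ complete to $B$ and $z$ complete to $B\cup\{a_1,a_2\}$. Then $(\{a_1,a_2\},B)$ is a leaf pair. Both graphs are prime, fork-free, and contain a claw.

Theorem \ref{thm:unique} and Proposition \ref{prop:converse} prove Theorem \ref{thm:main}, apart from the running time. We can now drop the assumption that the graph is prime.

\begin{proof}[Proof of Corollary \ref{cor:all}]
Let $G$ be obtained by substituting $G_2$ for a vertex $v$ of $G_1$. The only homogeneous set of the fork is its pair of degree-one vertices with a common neighbour. So a fork in $G$ meets $V(G_2)$ in at most one vertex, in all five, or in exactly this pair. A fork of the last kind exists precisely when the substitution is not safe. Hence $G$ is fork-free if and only if $G_1$ and $G_2$ are fork-free and the substitution is safe. Every graph that is not prime arises by substitution from two smaller graphs, so the result follows by induction from the prime case.
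\end{proof}

\subsection{An algorithm}\label{sec:algorithm}

There may be $\Theta(n^3)$ triads, but we can find all the cells by examining at most $2n$ of them. The procedure is in the spirit of King and Reed's method for growing a homogeneous pair of cliques \cite{kr,ck}.
\begin{enumerate}
\item For each vertex that lies in a triad, find one triad containing it. Call these triads \emph{roots}.
\item Let $\mathcal P$ be the partition of $V(G)$ into singletons.
\item For each root in turn, start a queue containing only that root, and repeat the following until the queue is empty. Remove a triad $T$, and examine each vertex $u$ that has exactly one neighbour $t$ in $T$. If $u$ and $t$ are in different sets of $\mathcal P$, merge these sets and add $(T\setminus\{t\})\cup\{u\}$ to the queue.
\end{enumerate}

\begin{proposition}\label{prop:algorithm}
The procedure takes $O(n^\omega)$ time on any graph. If $G$ is prime, fork-free, and contains a claw, then it ends with $\mathcal P$ equal to the partition into cells.
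\end{proposition}

\begin{proof}
Squaring the adjacency matrix of the complement tells us which nonadjacent pairs lie in triads. We can then find each root in $O(n)$ time. There are at most $n$ roots and fewer than $n$ merges, so Step 3 handles at most $2n$ triads. Examining a triad and performing a merge each take $O(n)$ time. This gives the time bound.

Sets are merged only along links, so each set of $\mathcal P$ stays inside a cell. Let $\cC$ be a cluster. It contains a root by Lemma \ref{lem:private}; let $T_0$ be the first. Earlier roots cause merges only inside nontrivial parts of other clusters. So when we reach $T_0$, the vertices of $W(\cC)$ are still singletons of $\mathcal P$.

The triads queued while handling $T_0$, together with the edges of $\Gamma$ that cause merges, form a connected subgraph $\cT$ of $\cC$ with at least one edge. When the queue is empty, $\cT$ is closed and its parts are sets of $\mathcal P$. Call a triad of $\cC$ \emph{aligned} if it meets each part of $\cT$ in as many vertices as $T_0$ does.

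Let $T$ be aligned, and let $T'=(T\setminus\{t\})\cup\{u\}$ be linked to $T$. We claim that $u$ and $t$ lie in the same part of $\cT$. By Lemma \ref{lem:closed}(b), a vertex outside $W(\cT)$ has as many neighbours in $T$ as in $T_0$, and hence at least two. So $u$ lies in a part $P$ of $\cT$. Suppose $t\notin P$. Then the nonempty set $T\cap P$ consists of non-neighbours of $u$, so $P$ is not a clique. By Lemma \ref{lem:closed}(c), $T\setminus\{t\}\subseteq P$. Since $ut$ is a link, $T$ lies inside a single cell. This is impossible, because $\cC$ has at least two parts by Proposition \ref{prop:cluster}.

This proves the claim, and shows that $T'$ is aligned. By induction from $T_0$, every edge of $\cC$ determines a link with both ends in one part of $\cT$. So the parts of $\cT$ are the parts of $\cC$, and every nontrivial cell is found.
\end{proof}

Given the cells, we construct $K$ in $O(n^2)$ time. We also obtain $\cL$. Each root that causes a merge contributes the set of cells intersecting it, and in a leaf pair the second cell is the one containing two vertices of the root. This completes the proof of Theorem \ref{thm:main}.

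\subsection{Recognition and stable sets}

We need three published results.
\begin{itemize}
\item \emph{Modular decomposition} \cite{ms}. In linear time we can compute a rooted tree of subsets of $V(G)$, starting with $V(G)$ and ending with singletons, with the following properties. The children of a set partition it into at least two sets, any two of which are complete or anticomplete to each other. The \emph{quotient}, obtained by keeping one vertex from each child, is complete, edgeless or prime. The quotients have fewer than $2n$ vertices in total.
\item \emph{Four-vertex patterns} \cite{vwwy}. We can decide with high probability, in $\tilde O(n^\omega)$ time, whether a graph contains a claw, and whether it contains an antidiamond.
\item \emph{Claw-free stable sets} \cite{ns}. A maximum-weight stable set of a claw-free graph can be found in $O(n^2\log n)$ time.
\end{itemize}
Note also that $\sum_{L\in\cL}|I(L)|\leq 2n$ in any leaf thickening, since by (T2) each $I(L)$ has at most one vertex in common with the union of the others.

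\begin{proof}[Proof of Theorem \ref{thm:alg}]
We begin with recognition. Compute the modular decomposition. If $G$ contains a fork, consider the smallest set in the tree containing it. As in the proof of Corollary \ref{cor:all}, we find that $G$ is fork-free if and only if, for every prime quotient $Q$,
\begin{enumerate}
\item[(i)] $Q$ is fork-free, and
\item[(ii)] each end of an induced four-vertex path of $Q$ represents a clique of $G$.
\end{enumerate}

In a prime graph, $v$ is an end of an induced four-vertex path if and only if its non-neighbours do not form a stable set. Indeed, some vertex is mixed on any nontrivial component of the graph induced by these non-neighbours. That vertex is adjacent to $v$ and mixed on an edge of the component, which gives the path. The converse is clear. We can count the edges among the non-neighbours of every vertex of $Q$ using one matrix product, and we can read from the tree which of its sets are cliques. So we can test (ii) in $O(n^\omega)$ time overall.

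To test (i), first check whether $Q$ is claw-free, and accept $Q$ if so. Otherwise run the procedure of Section \ref{sec:algorithm}, and build a candidate for $K$ and $\cL$ from its output. Accept $Q$ if and only if $K$ is antidiamond-free and $Q$ is a leaf thickening of $K$ at $\cL$ with the computed partition. This is correct by Propositions \ref{prop:converse} and \ref{prop:algorithm} and Theorem \ref{thm:unique}.

The verification is fast enough. One matrix product counts the triads at each vertex of $K$. Quadratic time then suffices to check the conditions on $\cL$, (T1), (T2), and the cliques in (T3). If these hold, it remains to search for an antidiamond in $K$, for triads in the sets $I(b)$, and for claws in the sets $I(L)$. Over all quotients these graphs have $O(n)$ vertices in total. Repeating each randomized test $O(\log n)$ times gives the first statement.

For stable sets we may assume the weights are nonnegative. Work up the decomposition tree, giving each vertex of a quotient the optimum weight of the child it represents. It suffices to solve the problem on each prime quotient $Q$ in $O(|V(Q)|^\omega)$ time. If $Q$ is claw-free we use \cite{ns}.

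Otherwise compute the cells, and let $V_0$ be the union of the singleton cells. Check all stable sets of size at most two directly. A larger stable set that intersects a nontrivial cell is a triad of a cluster, by Lemma \ref{lem:private} and Corollary \ref{cor:maximal}. We cover these by applying \cite{ns} to each $Q|I(L)$. The remaining stable sets lie in $V_0$, which contains no link. So each nonadjacent pair $u,v\in V_0$ lies in a unique maximal stable set of $Q|V_0$, consisting of $u$, $v$ and their common non-neighbours in $V_0$. The total weight of these common non-neighbours is the $(u,v)$ entry of $MDM$, where $M$ is the adjacency matrix of the complement of $Q|V_0$ and $D$ is the diagonal matrix of weights. One matrix product therefore deals with this case.

Finally, we need not decide whether $Q$ contains a claw. Run both methods, stop either one if it exceeds its time bound, and return the heaviest output that is a stable set. This algorithm is deterministic.
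\end{proof}

\section{Conclusion}\label{sec:conclusion}

Neither exponent in Theorem \ref{thm:alg} can be lowered without a correspondingly faster algorithm for detecting triangles. For recognition this is an instance of a general phenomenon \cite{dvv}, and the reduction is short. Given a graph $H$, add for each original vertex $v$ a vertex $v'$ adjacent to the original neighbours of $v$, and a vertex $v''$ adjacent only to $v$. Let $G$ be the complement of the result. If $H$ has a triangle $abc$, then $\{a,a',a'',b,c\}$ induces a fork in $G$. If it has none, then $G$ has no triad.

For stable sets we use the standard isolation argument. Triangle detection reduces to the tripartite case. In each of the three vertex classes, keep vertices independently with probability $2^{-i}$, where $i$ is a guess made separately for each class. If there is a triangle, then for one of the $O(\log^3 n)$ triples of guesses exactly one triangle survives with constant probability. The complement of the surviving graph is then fork-free, since a fork has two triads, and its maximum stable set is that triangle.

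Our description is relative to claw-free graphs and antidiamond-free graphs, as both are subclasses of the fork-free graphs. What it shows is that they interact very little. In a prime fork-free graph with a claw, every antidiamond is confined to a claw-free piece with stability number three, and two such pieces share at most one vertex. To extend a theorem from claw-free graphs to fork-free graphs, one therefore has to prove it for complements of diamond-free graphs and carry it through leaf thickening and safe substitution.

\end{document}
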